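# Can Total Search Be Easy if False Statements Are Hard to Refute?

Claude

*Autonomous unpublished manuscript*

## Abstract

Two long-standing questions ask what can be built from a pseudorandom generator that has no algebraic structure:

- Does it give a hard-on-average problem in TFNP?
- Does it give a compressing hash function for which many-way collisions are hard to find?

For ordinary generators, both questions face black-box barriers. We answer both positively for generators that also fool *nondeterministic* circuits, the *super-bits* of Rudich (1997). Any such generator, with just polynomial security, makes TFNP hard on average, and no derandomization assumption is needed. If the generator $G$ is injective, then $x\mapsto h(G(x))$, for a suitable random hash function $h$, is multi-collision resistant. In contrapositive form, the first result is unconditional:

> *If total search problems are easy on average, then for every efficient generator, almost every string outside its range has a short refutation that is sound on average.*

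Both results come from one lemma, which turns an algorithm that *finds* many points in a hash bucket into a proof system that certifies that a point is *absent*. As consequences, injective super-bits imply constant-round statistically hiding commitments, and public-coin arguments for NP with communication $|x|^{\epsilon}$.

## 1 Introduction

A search problem is *total* if every instance has a solution. The class TFNP of total NP search problems contains factoring, local search and the computation of Nash equilibria. A central question about it is whether its hardness requires structure, or already follows from the average-case hardness of NP.

Pass and Venkitasubramaniam [PV20] settled this question in Pessiland. They showed that if NP is (almost-everywhere) hard on average, then either one-way functions exist or TFNP is hard on average. Since one-way functions are equivalent to pseudorandom generators [HILL99], what remains is the following:

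> *Does an unstructured pseudorandom generator imply that TFNP is hard?*

Hubáček, Naor and Yogev [HNY17] obtain a positive answer if one adds an exponential circuit lower bound for E (against nondeterministic-type circuits), or non-interactive witness-indistinguishable proofs, or if the verifier may be non-uniform. On the negative side, restricted classes of black-box constructions from one-way functions have been ruled out [HKKS20, FGHMY24]. Very recently, Fleming et al. [FGG+26] determined which of the main subclasses of TFNP are hard in the random oracle model. They point out that none of these subclasses is known to be hard from one-way functions.

We approach the question through *refutations*. A generator $G$ samples true statements of the form "$y$ is in the range of $G$". For a random $y$, this statement is typically false. Pseudorandomness says that we cannot efficiently *notice* that it is false. Rudich [Rud97] conjectured that for some generators we cannot even *verify a proof* that it is false. Formally, no small nondeterministic circuit should accept random strings noticeably more often than outputs of $G$. He called such generators *super-bits*.

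This is a generic assumption, with no algebraic structure built in. Together with its weaker variant, demi-bits, it has recently been used in proof complexity and in the study of range avoidance [TZ23, RWZ25, LRZ26]. Our first result is that it suffices for TFNP hardness.

**Theorem 1.1 (informally stated).** *If super-bits exist, then TFNP is hard on average.*

The hard problem has a uniform verifier and uniformly random instances, and it is hard on all sufficiently large input lengths. In the language of [PV20], it is a 2-round public-coin puzzle with perfect completeness. We only assume security against polynomial-size circuits, which is not known to yield the lower bound needed in [HNY17].

In fact, we show that a solver for this problem breaks the generator almost perfectly. Combined with [PV20], this sharply constrains any world in which their question has a negative answer.

**Corollary 1.2 (informally stated).** *Suppose that NP is almost-everywhere hard on average but TFNP is not hard on average. Then pseudorandom generators exist, yet each of them is broken by polynomial-size nondeterministic circuits, with arbitrarily small inverse-polynomial error.*

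### 1.1 Hashing from Super-Bits

A compressing hash function is *$t$-multi-collision resistant* (an MCRH) if it is hard to find $t$ distinct inputs with the same hash value [BDRV18, BKP18, KNY18]. MCRHs replace collision-resistant hashing in several of its main applications. They are known from collision resistance itself, from a variant of the entropy approximation problem [BDRV18], and from the hardness of Ramsey-type search problems [KNY17, KNY18]. They cannot be built in a fully black-box way even from one-way permutations [BDRV18], which extends Simon's separation [Sim98].

**Theorem 1.3 (informally stated).** *Let $G$ be an injective super-bit generator with $n$-bit seeds, and let $h$ be an $O(n)$-wise independent hash function with $n-\log t$ output bits, for a suitable $t=O(n)$. Then $x\mapsto h(G(x))$ is $t$-multi-collision resistant.*

To our knowledge, this is the first construction of an MCRH from a generic pseudorandomness assumption. A $t$-collision always exists here, so the theorem also gives average-case hardness of a syntactic total problem, the generalized pigeonhole problem studied in [JLRX24]. Combining it with [BDRV18] gives the following.

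**Corollary 1.4.** *Injective super-bits imply constant-round statistically hiding commitments.*

In contrast, fully black-box constructions of such commitments from one-way permutations need $\Omega(n/\log n)$ rounds [HHRS15].

### 1.2 Succinct Arguments

Kilian [Kil92] built succinct arguments for NP from collision-resistant hashing. MCRHs that shrink their input by a constant *factor* also suffice [BKP18, KNY18]. Our function shrinks its input by only $\log t$ *bits*, so those results do not apply. We show that, with more rounds of interaction, this minimal compression is enough.

**Theorem 1.5 (informally stated).** *If injective super-bits exist, then for every $\epsilon>0$, every language in NP has a public-coin argument with an efficient prover and communication $|x|^\epsilon$.*

This matches the communication of Kilian's protocol under polynomial hardness.

### 1.3 Relation to Known Barriers, and What Remains Open

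Our constructions use the generator as a black box. They escape the separations above because the security reduction is nondeterministic: it reasons about an event that occurs with exponentially small probability in a run of the attacker.

Assumptions of this flavor were used by Pass, Tseng and Venkitasubramaniam [PTV11] to *rule out* black-box security reductions that base constant-round statistically hiding commitments on one-way functions. Corollary 1.4 shows that such an assumption also *implies* that these commitments exist.

We do not settle whether plain one-way functions make TFNP hard. We also do not obtain ordinary collision resistance, or hardness of PPAD, PLS or PPP. Theorem 1.1 holds for every super-bit generator, whereas our proofs of Theorems 1.3 and 1.5 use injectivity.

### 1.4 Proof Overview

Suppose first that $G$ is injective, so that its range has $N=2^n$ points. Hash these points into $B=N/\lambda$ buckets. Two facts hold at once.

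- For *every* hash function, some bucket contains at least $\lambda$ points of the range. So finding $\lambda$ seeds that land in one bucket is a total problem.
- For *most* hash functions, no bucket contains more than $\lambda+O(\sqrt{\lambda n})$ points of the range.

Thus, when $\lambda\gg n$, a solver $A$ has to list *almost all* the range points in whichever bucket it picks.

Now take a string $y$, which $A$ never sees. Let $q(y)$ be the probability, over $h$, that $A(h)$ picks the bucket of $y$ *without listing $y$*.

- If $y$ is a typical string outside the range, it falls in the chosen bucket with probability about $1/B$, and it is never listed. So $q(y)\approx 1/B$.
- If $y$ is a typical string in the range, it is almost always listed when it falls in the chosen bucket. So $q(y)\ll 1/B$.

Both probabilities are exponentially small, so sampling cannot tell them apart. But the false statements are the ones with the *larger* probability, and lower bounds on such probabilities have short proofs [GS86]. A proof that $q(y)$ is large is therefore a refutation of "$y$ is in the range of $G$".

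Lower-bound protocols have often been combined with a known total count to extract upper bounds [FF93, BT06, AGGM06, HMX10]. The new point here is that the attacker's own output distribution supplies a quantity that *drops* when $y$ is present.

Two further steps handle a generator that is not injective. First, as in [HILL99], we append a hash of the seed, once for each possible preimage size. Second, we no longer know the size of the range, and a wrong guess would destroy totality. So we include every guess, and we allow the solver to answer a guess with an Arthur–Merlin proof that it is too large. Using perfectly complete proofs as solutions in this way is in the spirit of [MX10, PV20].

## 2 Preliminaries

Logarithms are base 2, and $U_m$ is the uniform distribution on $\{0,1\}^m$. Attackers are polynomial-size circuit families. We take them to be deterministic without loss of generality. A *nondeterministic circuit* $D$ has an extra witness input, and $D(y)=1$ means that some witness makes it accept $y$.

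### 2.1 Super-Bits and Refutations

A *generator* is a polynomial-time function $G$ that maps $\{0,1\}^n$ to $\{0,1\}^{m}$, where $m=m(n)>n$.

**Definition 2.1 (super-bits [Rud97]).** $G$ is a *super-bit generator* if for every polynomial-size family of nondeterministic circuits $D$ there is a negligible $\mu$ such that
$$\Pr[D(U_m)=1]-\Pr[D(G(U_n))=1]\le \mu(n).$$
We call the left-hand side the *advantage* of $D$.

The order of the two terms matters, since a circuit can always guess the seed. Rudich asks for security against circuits of size $2^{n^{\epsilon}}$. We only need polynomial size.

A *keyed* generator $G_a$ also takes a uniformly random public key $a$ of polynomial length, which is given to $D$ as well. It is *injective* if $G_a$ is injective for all but a negligible fraction of the keys. The key may be empty.

For example, Rudich's candidate is based on subset sum. With a $2n$-bit modulus, the map $x\mapsto \sum_i a_ix_i \bmod 2^{2n}$ is injective except with probability $3^n/2^{2n}$ over $a$, by a union bound over the differences of seeds.

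**Definition 2.2 (refutation).** A nondeterministic circuit $D$ *$\epsilon$-refutes $G$ at length $n$* if

1. $\Pr[D(G(U_n))=1]\le\epsilon$, and
2. $D$ accepts all but at most $\epsilon 2^n$ of the $m$-bit strings outside the range of $G$.

Since $m>n$, a circuit that $\frac14$-refutes $G$ has advantage at least $1-\frac58-\frac14=\frac18$.

### 2.2 Total Search Problems and Hash Functions

TFNP is the class of polynomially bounded, polynomial-time relations $\mathcal R$ for which every instance has a solution.

**Definition 2.3 (MCRH).** Let $s(n)$ and $t(n)\geq 2$ be polynomially bounded, polynomial-time computable integer functions. A *public-coin $(s,t)$-MCRH* is a polynomial-time family of functions $H_{\mathsf k}:\{0,1\}^n\to\{0,1\}^{n-s}$, with uniformly random keys $\mathsf k$, such that the following holds. Every attacker, given $\mathsf k$, finds $t$ distinct inputs with the same output with only negligible probability.

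### 2.3 Standard Tools

We use the usual $d$-wise independent hash families, given by polynomials of degree less than $d$ over a binary field. Their keys are uniformly random strings.

**Fact 2.4 ([BR94]).** Let $d\ge4$ be even, and let $X$ be a sum of $d$-wise independent $[0,1]$-valued random variables, with $\mathbb E X=\mu$. Then for every $\Delta>0$,
$$\Pr[|X-\mu|\ge\Delta]\le 8\left(\frac{d\mu+d^2}{\Delta^2}\right)^{d/2}.$$

The next fact is the Goldwasser–Sipser lower-bound protocol, with its error reduced and its coins fixed non-uniformly.

**Fact 2.5 ([GS86]).** Let $C(z,\rho)$ be a circuit of size $S$, with $\rho\in\{0,1\}^r$. There is a nondeterministic circuit of size $\mathrm{poly}(S)$ that, on input $z$ and $K\in[2^r]$, accepts if at least $K$ strings $\rho$ satisfy $C(z,\rho)=1$, and rejects if at most $K/2$ do.

Taking $K=\lceil\theta2^r\rceil$ separates $\Pr_\rho[C(z,\rho)=1]\ge\theta$ from $\Pr_\rho[C(z,\rho)=1]\le\theta/2$.

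**Fact 2.6 ([FGMSZ89, BM88]).** Every promise problem in AM has a two-message public-coin proof system with perfect completeness and soundness error $2^{-n}$, running in time polynomial in the input length and $n$. That is, a YES instance has an accepted proof for *every* coin string, and a NO instance has one for at most a $2^{-n}$ fraction of the coin strings.

## 3 From Crowded Buckets to Refutations

In this section we prove our main technical lemma. Fix an integer $\nu\ge3$ and a power of two $\delta\le\frac12$. Let
$$N=2^\nu,\qquad \lambda=\text{the least power of two that is at least } 512\,\nu/\delta^2,\qquad B=N/\lambda .$$
We assume that $\lambda<N$. In our applications $1/\delta$ is polynomial in $\nu$, so this holds for all large $\nu$.

Throughout the section, $h:\{0,1\}^\ell\to[B]$ is drawn from a $4\nu$-wise independent family. The sets $h^{-1}(b)$ are its *buckets*. We say that $h$ *balances* a set $S$ if every bucket contains $|S|/B\pm\delta\lambda/4$ points of $S$.

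**Lemma 3.1.** *If $|S|\le N$, then $h$ balances $S$ except with probability $2^{-2\nu}$.*

**Proof.** Fix a bucket. Apply Fact 2.4 with $d=4\nu\le\lambda$, $\mu\le\lambda$ and $\Delta=\delta\lambda/4$. We have
$$\frac{d\mu+d^2}{\Delta^2}\le\frac{32d}{\delta^2\lambda}\le\frac14,$$
so this bucket fails with probability at most $8\cdot2^{-4\nu}$. There are at most $2^\nu$ buckets, and $8\cdot 2^{-3\nu}\le2^{-2\nu}$. ∎

Let $F:\{0,1\}^\nu\to\{0,1\}^\ell$ be a function with range $I$. A *$k$-bundle* for $h$ is a list $x_1,\dots,x_k$ such that $F(x_1),\dots,F(x_k)$ are distinct and lie in one bucket. We say that the bundle *lists* these $k$ values.

For an algorithm $A$ and a string $z\in\{0,1\}^\ell$, define
$$q(z)=\Pr_h\big[A(h)\text{ is a $k$-bundle, $z$ lies in its bucket, and it does not list } z\big].$$

**Lemma 3.2 (main lemma).** *Let $k\ge1$ satisfy $k\ge|I|/B-\delta\lambda$. Suppose that $A(h)$ is a $k$-bundle with probability $\gamma\ge2^{-\nu}$, and let $\tilde\gamma\in[\gamma/2,\gamma]$. Let $T$ be any predicate that accepts $z$ when $q(z)\ge\tilde\gamma/(2B)$ and rejects $z$ when $q(z)\le\tilde\gamma/(4B)$. Then:*

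1. *$T$ accepts at most $16\delta N$ strings in $I$.*
2. *$T$ rejects at most $\delta N$ strings outside $I$.*

**Proof.** *Part 1.* The sum $\sum_{z\in I}q(z)$ is the expected number of unlisted points of $I$ in the bucket of $A(h)$, where we count zero if $A$ fails. If $A$ succeeds and $h$ balances $I$, this number is at most
$$|I|/B+\delta\lambda/4-k\le\tfrac54\delta\lambda .$$
It is always at most $N$. By Lemma 3.1,
$$\sum_{z\in I}q(z)\le\tfrac54\gamma\delta\lambda+2^{-2\nu}N\le2\gamma\delta\lambda,$$
where we used $2^{-\nu}\le\gamma$ and $\delta\lambda\ge2$.

Every accepted $z$ has $q(z)>\tilde\gamma/(4B)\ge\gamma/(8B)$. Hence at most $16\delta\lambda B=16\delta N$ strings in $I$ are accepted.

*Part 2.* Assume for contradiction that $Y$ is a set of exactly $\delta N$ rejected strings outside $I$. Each $z\in Y$ has $q(z)<\gamma/(2B)$, so
$$\sum_{z\in Y}q(z)<\tfrac12\gamma\delta\lambda .$$

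The set $Y$ does not depend on $h$, so Lemma 3.1 applies to it. If $h$ balances $Y$, then *every* bucket contains at least $\frac34\delta\lambda$ points of $Y$. This includes the bucket chosen by $A$. None of these points is listed, because $Y\cap I=\emptyset$. Therefore
$$\sum_{z\in Y}q(z)\ge(\gamma-2^{-2\nu})\cdot\tfrac34\delta\lambda\ge\tfrac23\gamma\cdot\tfrac34\delta\lambda=\tfrac12\gamma\delta\lambda,$$
which is a contradiction. ∎

**Remark 3.3.** When $F$ and $A$ are circuits, the event defining $q(z)$ can be checked efficiently given $z$ and the key of $h$. By Fact 2.5, we may then take $T$ to be a nondeterministic circuit of size polynomial in the sizes of $F$, $A$ and $h$. The value $\tilde\gamma$, and any public key on which $F$ and $A$ depend, may be supplied to this circuit as extra inputs.

## 4 TFNP Is Hard if Super-Bits Exist

We now prove Theorem 1.1, in the following stronger form. No assumption is made on the preimage sizes of $G$.

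**Theorem 4.1.** *For every generator $G$ and every polynomial $p\ge1$, there is a problem $\mathcal R\in\mathsf{TFNP}$ with the following property. Its random instances at length $n$ consist of $1^n$ and a uniformly random string of polynomial length. For every polynomial $u$ and all sufficiently large $n$, if a circuit of size $u(n)$ solves these instances with probability at least $1/u(n)$, then a nondeterministic circuit of size $\mathrm{poly}(n,u(n))$ $\frac1{p(n)}$-refutes $G$ at length $n$.*

### 4.1 The Total Problem

Let $\epsilon=1/p(n)$. Let $\delta$ be the largest power of two with $2^{11}(n+1)\delta\le\epsilon$. Set $\nu=3n$, and let $N,\lambda,B$ be as in Section 3.

Let $g$ range over the pairwise independent family of affine maps on $\mathrm{GF}(2^n)$, which has $2n$-bit keys. Write $g^{[i]}(x)$ for the first $i$ bits of $g(x)$. For each *level* $i\in\{0,\dots,n\}$, define
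$$F_i(x,g)=\big(G(x),\,g,\,g^{[i]}(x)\big),$$
padded with zeros to the common length $\ell=m+3n$. Let $I_i$ be the range of $F_i$.

For each level $i$ and each $k\in[\lambda]$, consider the statement "$I_i$ is small for $k$", with
$$\text{YES: } |I_i|\le kB,\qquad\qquad \text{NO: } |I_i|\ge(k+\delta\lambda/2)B .$$

**Claim 4.2.** *This promise problem, on input $(1^n,i,k)$, is in AM.*

**Proof.** Call an input of $F_i$ *redundant* if some lexicographically smaller input has the same image. Redundancy has short witnesses, and the fraction of redundant inputs is exactly $1-|I_i|/N$. This fraction is at least $1-k/\lambda$ in the YES case, and at most $1-k/\lambda-\delta/2$ in the NO case.

Arthur sends $O(1/\delta^2)$ random inputs. He accepts if Merlin proves that at least a $1-k/\lambda-\delta/4$ fraction of them are redundant. The claim follows from Hoeffding's inequality. ∎

Fix a proof system for these statements as in Fact 2.6. Pad its coin strings so that their length depends only on $n$.

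**The problem $\mathcal R$.** An instance is a triple $(1^n,h,c)$, where $h:\{0,1\}^\ell\to[B]$ is a member of the $4\nu$-wise independent family and $c$ is a coin string. A solution provides, for *every* pair $(i,k)$, one of the following:

- **(a)** a $k$-bundle for $h$ with respect to $F_i$; or
- **(b)** a proof that $I_i$ is small for $k$, accepted under the coins $c$.

For malformed instances, and for the finitely many $n$ with $\lambda\ge N$, the empty string is a solution.

**Claim 4.3.** *$\mathcal R\in\mathsf{TFNP}$.*

**Proof.** There are polynomially many pairs $(i,k)$, and each answer can be checked in polynomial time. Fix any instance and any pair. If $|I_i|>kB$, then some bucket contains at least $k$ points of $I_i$, so an answer of type (a) exists. Otherwise the statement is a YES instance, and an answer of type (b) exists by perfect completeness. ∎

### 4.2 From a Solver to a Refutation

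Let $A$ be a circuit of size $u(n)$ that solves $\mathcal R$ with probability at least $1/u(n)$ over uniform $(h,c)$.

**Step 1: One test per level.** Let $k_i=\lceil|I_i|/B-\delta\lambda\rceil$, which is at most $\lambda$. If $k_i\ge1$, then $k_i\le|I_i|/B-\delta\lambda/2$, because $\delta\lambda\ge2$. So $(i,k_i)$ is a NO instance.

At most an $(n+1)2^{-n}$ fraction of the strings $c$ admit an accepted proof for one of these NO instances. By averaging, we can fix a $c$ that admits none, and for which $A$ succeeds with probability at least $1/u(n)-(n+1)2^{-n}\ge2^{-\nu}$ over $h$. For this $c$, every solution contains a $k_i$-bundle for each $i$ with $k_i\ge1$.

For each such $i$, Lemma 3.2 and Remark 3.3, with the exact success probability hardwired, give a polynomial-size nondeterministic circuit $T_i$ such that
$$T_i \text{ accepts at most } 16\delta N \text{ strings in } I_i, \text{ and rejects at most } \delta N \text{ strings outside } I_i. \tag{1}$$
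If $k_i\le0$, then $|I_i|\le\delta N$, and the circuit $T_i$ that accepts everything satisfies (1).

**Step 2: Combining the tests.** For $y\in\{0,1\}^m$, the *slice* $Z_i(y)$ is the set of all padded triples $(y,g,v)$ with $v\in\{0,1\}^i$. It has $2^{2n+i}$ elements, and the slices of distinct strings are disjoint. Let $f_i(y)$ be the fraction of $Z_i(y)$ that $T_i$ accepts.

By Hoeffding's inequality and a union bound over $y$, there is a list of $O(m)$ pairs $(g,v)$ with the following property. For every $y$, the fraction of the list on which $T_i$ accepts $(y,g,v)$ differs from $f_i(y)$ by less than $\frac14$. Fix such a list for each $i$.

Let $D(y)$ accept if, for every $i$, the circuit $T_i$ accepts at least half of the corresponding triples. This condition is monotone in the outputs of the $T_i$, so $D$ is a polynomial-size nondeterministic circuit. Moreover,
$$D(y)=1\ \Rightarrow\ f_i(y)>\tfrac14\text{ for all } i,\qquad\qquad D(y)=0\ \Rightarrow\ f_i(y)<\tfrac34\text{ for some } i. \tag{2}$$

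**Claim 4.4.** *$D$ rejects at most $\epsilon2^n$ strings outside the range of $G$.*

**Proof.** If $y$ is outside the range, then $Z_i(y)$ is disjoint from $I_i$. If in addition $f_i(y)<\frac34$, then $T_i$ rejects more than $2^{2n+i}/4$ strings of this slice. By (1), this happens for at most $4\delta2^{n-i}$ strings $y$. Summing over $i$ and using (2), at most $8\delta2^n\le\epsilon2^n$ strings are rejected. ∎

**Claim 4.5.** *$\Pr[D(G(U_n))=1]\le\epsilon$.*

**Proof.** Let $y$ be in the range of $G$, and let $w(y)=|G^{-1}(y)|$. Assign to $y$ the level
$$i=\max\{0,\lfloor\log w(y)\rfloor-3\},$$
so that $2^i>w(y)/16$.

We first show that at least $\frac78$ of $Z_i(y)$ lies in $I_i$. If $i=0$, the whole slice does. If $i\ge1$, fix $v$ and consider the number of $x\in G^{-1}(y)$ with $g^{[i]}(x)=v$. Over a random $g$, this number has mean $w(y)/2^i\ge8$. By pairwise independence, its variance is at most its mean. So by Chebyshev's inequality it is zero with probability at most $\frac18$.

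Now suppose that $D(y)=1$. By (2), more than $\frac14-\frac18=\frac18$ of $Z_i(y)$ both lies in $I_i$ and is accepted by $T_i$. This is more than $2^{2n}w(y)/128$ strings. By (1), the accepted strings $y$ of level $i$ satisfy
$$\sum_y w(y)\le 128\cdot16\,\delta N/2^{2n}=2^{11}\delta\,2^n .$$
Summing over the levels gives $\Pr[D(G(U_n))=1]\le2^{11}(n+1)\delta\le\epsilon$. ∎

Claims 4.3, 4.4 and 4.5 prove Theorem 4.1. ∎

### 4.3 Consequences

**Corollary 4.6.** *If a super-bit generator exists, then there is a problem in TFNP whose uniformly random instances every attacker solves with only negligible probability.*

**Proof.** Apply Theorem 4.1 with $p=4$. An attacker with inverse-polynomial success probability for infinitely many $n$ would give advantage at least $\frac18$ against $G$ for infinitely many $n$. ∎

To state Corollary 1.2 precisely, we use the conventions of [PV20].

- A samplable NP decision problem is *almost-everywhere hard on average* if, for some constant $\eta>0$, no probabilistic polynomial-time (PPT) algorithm decides it with probability above $1-\eta$ for infinitely many $n$.
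- A samplable search problem is *hard on average* if, for some constant $\eta>0$, no PPT algorithm solves it with probability above $1-\eta$ for all large $n$.

**Corollary 4.7.** *Suppose that some samplable NP problem is almost-everywhere hard on average, and that no samplable TFNP problem is hard on average. Then pseudorandom generators secure against PPT algorithms exist. Moreover, for every generator $G$ and every polynomial $p\ge1$, polynomial-size nondeterministic circuits $\frac1{p(n)}$-refute $G$ at all large lengths.*

**Proof.** By [PV20], the first hypothesis implies that one-way functions exist or that some samplable TFNP problem is hard on average. So one-way functions exist, and hence pseudorandom generators exist [HILL99].

By the second hypothesis, the problem of Theorem 4.1 has a PPT solver with success probability above $\frac12$ for all large $n$. Fix its coins and apply that theorem. ∎

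## 5 Multi-Collision Resistance from Injective Super-Bits

When $G$ is injective, the size of its range is known. The levels and the Arthur–Merlin proofs are then unnecessary.

**Theorem 5.1.** *Let $G_a$ be an injective keyed super-bit generator. Let $\lambda$ be the least power of two that is at least $2^{21}n$, and let $h:\{0,1\}^m\to\{0,1\}^{n-\log\lambda}$ be $4n$-wise independent. Then*
$$H_{a,h}(x)=h(G_a(x)),$$
*which is defined for all large $n$, is a public-coin $(\log\lambda,\lambda)$-MCRH.*

**Proof.** These are the parameters of Section 3 with $\nu=n$ and $\delta=1/64$. Assume for contradiction that an attacker $A$ finds a $\lambda$-collision with probability at least $\gamma_0=1/\mathrm{poly}(n)$ for infinitely many $n$. Fix a large such $n$.

Let $\gamma(a)$ be the success probability of $A$ over $h$ when the generator key is $a$. At least a $\gamma_0/2$ fraction of the keys have $\gamma(a)\ge\gamma_0/2$.

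Success of $A$ can be checked efficiently. So, by Hoeffding's inequality and a union bound over $a$, we can hardwire polynomially many functions $h$ and obtain a deterministic circuit $e$ such that
$$|e(a)-\gamma(a)|\le\gamma_0/100\quad\text{for every } a .$$

Define the nondeterministic circuit $D(a,y)$ as follows.

1. If $e(a)<\gamma_0/4$, reject.
2. Otherwise, run the test $T$ of Remark 3.3 on $y$, with $F=G_a$, $k=\lambda$, the algorithm $A(a,\cdot)$, and $\tilde\gamma=\frac34e(a)$.

Consider a key for which $G_a$ is injective and $e(a)\ge\gamma_0/4$. Then $0.96\,e(a)\le\gamma(a)\le1.04\,e(a)$. Hence $\tilde\gamma\in[\gamma(a)/2,\gamma(a)]$ and $\gamma(a)\ge2^{-n}$. By injectivity, $\lambda$-collisions are exactly $\lambda$-bundles, and $|I|/B=\lambda$.

So Lemma 3.2 applies. It shows that $D(a,\cdot)$ accepts at most a $16\delta=\frac14$ fraction of the range, and rejects at most $2^n/64$ other strings. That is, it $\frac14$-refutes $G_a$, and its advantage on this key is at least $\frac18$.

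Let $\mu$ be the negligible fraction of non-injective keys. The keys just considered form a fraction at least $\gamma_0/2-\mu$ of all keys. On the other injective keys, $D$ always rejects and has advantage zero. The total advantage is therefore at least $(\gamma_0/2-\mu)/8-\mu$, which contradicts the security of $G$. ∎

Berman, Degwekar, Rothblum and Vasudevan [BDRV18] prove that an $(s,t)$-MCRH with polynomial $t$ and $s\ge\log t$ yields a constant-round statistically hiding, computationally binding commitment scheme. Together with Theorem 5.1, this proves Corollary 1.4.

## 6 Succinct Arguments from Minimal Compression

Theorem 1.5 follows from Theorem 5.1 and the next result.

**Theorem 6.1.** *Suppose that there is a public-coin $(s,t)$-MCRH with $s\ge\log t$. Then for every $\epsilon>0$, every language in NP has a public-coin argument with the following properties.*

- *It has perfect completeness, and the prover runs in polynomial time given a witness.*
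- *Its soundness error against every polynomial-size prover is negligible.*
- *Its total communication is $O(|x|^\epsilon)$.*

We follow Kilian's approach [Kil92] of committing to a PCP. Two ingredients come from earlier work on MCRHs [BDRV18, BKP18, KNY18]: list recovery, and isolating one element of a short list by a universal hash. Fixing a hashed computation one layer at a time also appears in [AR23].

### 6.1 Compressing Further

Let $H$ be the given MCRH, on $n$-bit inputs.

**Lemma 6.2.** *For every polynomially bounded $L\ge4t$, there is a public-coin hash family $H'$ from $Ln$ bits to at most $Ln-L/(2t)$ bits, and a bound $T=\mathrm{poly}(L,n)$, such that any $T$-collision for $H'$ efficiently yields a $t$-collision for $H$, except with probability $2^{-n}$ over the key. The keys of $H'$ have length $\mathrm{poly}(L,n)$.*

**Proof.** Let $\beta=Ls-\lfloor L/t\rfloor+1$ and $T=Lnt+\beta+n$. Choose a $T$-wise independent function $e:\{0,1\}^{Ln}\to\{0,1\}^\beta$, and set
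$$H'(x_1,\dots,x_L)=\big(H(x_1),\dots,H(x_L),\,e(x_1,\dots,x_L)\big).$$
The output length is $Ln-\lfloor L/t\rfloor+1$. This is at most $Ln-L/(2t)$, since $L\ge4t$.

Call a list of $T$ distinct inputs *narrow* if it takes at most $t-1$ values in each of the $L$ coordinates. Since $\log(t-1)\le s-1/t$, we have $(t-1)^L\le2^{\beta-1}$. So there are at most $2^{Lnt}\cdot2^{(\beta-1)T}$ narrow lists.

The function $e$ is constant on a given list with probability $2^{-\beta(T-1)}$. Hence it is constant on some narrow list with probability at most $2^{Lnt+\beta-T}=2^{-n}$. If this does not happen, every $T$-collision for $H'$ takes at least $t$ values in some coordinate, and these values collide under $H$. ∎

A *symbol* is a string of $\sigma=4tn^2$ bits. A *block* consists of $K\ge2$ symbols, where $K$ is chosen below.

We compress a block by a chain of functions $H_1,\dots,H_d$ with independent keys. Let $\ell_0=K\sigma$. As long as $\ell_{j-1}>\sigma$, let $H_j$ pad its $\ell_{j-1}$-bit input with zeros to a multiple of $n$ bits, and then apply the function of Lemma 6.2. Its output length satisfies
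$$\ell_j\le\ell_{j-1}+n-\frac{\ell_{j-1}}{2tn}\le\ell_{j-1}\Big(1-\frac1{4tn}\Big).$$
So the chain stops after $d\le\lceil4tn\ln K\rceil$ steps, with $\ell_d\le\sigma$.

For a block $u$, write $u^0=u$ and $u^j=H_j(u^{j-1})$.

### 6.2 The Protocol

The verifier first sends the keys of $H_1,\dots,H_d$. The rest of the protocol uses two recursive procedures, for strings of $K^r$ symbols.

**Committing to $X$.** If $X$ is a single symbol, the prover sends it. Otherwise $X$ is split into blocks $X_1,X_2,\dots$, and the parties proceed as follows.

1. They recursively commit to the string whose $b$-th symbol is $X_b^d$, padded with zeros.
2. For $j=d,d-1,\dots,1$:
   - the verifier sends a fresh pairwise independent function $g_j:\{0,1\}^{\ell_{j-1}}\to\{0,1\}^\sigma$;
   - they recursively commit to the string whose $b$-th symbol is $g_j(X_b^{j-1})$.

The $d+1$ strings committed in these steps are the *children* of $X$. Each is $K$ times shorter than $X$.

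**Opening a position of $X$.** A single symbol needs no opening, since it was sent in the clear. Otherwise the prover reveals the block $X_b$ that contains the position, and recursively opens position $b$ in every child. The verifier recomputes these $d+1$ symbols from the block and checks that they match.

**The argument.** By the PCP theorem [ALMSS98], the language has polynomial-length proofs, computable in polynomial time from a witness. They are checked with $O(\log|x|)$ coins and $O(1)$ queries, with perfect completeness and soundness error $\frac12$.

The prover writes such a proof as a string of $K^r$ symbols, one bit per symbol, and commits to it. The verifier sends coins for $n$ independent runs of the PCP verifier. The prover opens all queried positions, revealing each required block once. The verifier accepts if all checks pass and all the runs accept. Completeness is immediate.

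**Communication.** The committed strings form a tree with at most $(d+2)^r$ nodes. Each node costs at most $d$ functions $g_j$, and at most one block per query. So the total communication, including the keys, is at most
$$(d+2)^r(Kn)^C\log|x|,$$
where the constant $C$ does not depend on $r$ or $\epsilon$.

Set $K=\lceil|x|^{\epsilon/(4C)}\rceil$, and let $r$ be a constant such that $K^r$ is at least the length of the PCP. We have $d\le n^{O(1)}\log|x|$. So we may set $n=\lceil|x|^\eta\rceil$, for a constant $\eta>0$ small enough that $(d+2)^rn^C=O(|x|^{\epsilon/2})$.

The communication is then $O(|x|^\epsilon)$, and the prover runs in polynomial time. The quantities $n$ and $|x|$ are polynomially related.

### 6.3 Soundness

Fix a polynomial-size deterministic prover $P^*$ and a false statement $x$. For each node $X$ of the tree we define a *designated* string $\widehat X$. It depends only on $P^*$ and on the transcript up to the end of the commitment to $X$. It need not be efficiently computable.

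For a leaf, the designated string is the symbol that was sent.

For an internal node $X$ and a block index $b$, let $u$ denote the block that $P^*$ eventually reveals there, if any. We define values $\hat u^d,\dots,\hat u^0$ in this order. Let $\hat u^d$ be the first $\ell_d$ bits of the designated $b$-th symbol of the first child.

Suppose that $\hat u^j$ has been defined, and let $\tau$ be the transcript just before $g_j$ is sent. Note that $\tau$ determines $\hat u^j$. The *weight* of a string $v$ is the probability, conditioned on $\tau$, that all of the following hold:

- the verifier accepts and the block is revealed;
- $u^{j-1}=v$;
- $H_j(v)=\hat u^j$.

Let $T$ be the collision bound of $H_j$ from Lemma 6.2. Let $\Lambda$ consist of the $T-1$ strings of largest weight, with ties broken lexicographically (or of all strings, if there are fewer).

Once the child that follows $g_j$ has been committed, let $\hat u^{j-1}$ be the first $v\in\Lambda$ for which $g_j(v)$ equals the designated $b$-th symbol of that child. If there is no such $v$, let $\hat u^{j-1}$ be the all-zero string. Finally, the $b$-th block of $\widehat X$ is $\hat u^0$.

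For each triple $(X,b,j)$ we consider two bad events:

- $\mathsf{Clash}$: the function $g_j$ is not injective on $\Lambda$.
- $\mathsf{Miss}$: the verifier accepts, the block is revealed, and $u^j=\hat u^j$, but $u^{j-1}\notin\Lambda$.

**Claim 6.3.** *The probability that any bad event occurs is negligible.*

**Proof.** There are polynomially many triples, so it suffices to bound the largest probability of a single bad event. The list $\Lambda$ is determined before $g_j$ is chosen, so $\Pr[\mathsf{Clash}]\le T^22^{-\sigma}$.

Suppose that, for infinitely many false statements, some triple has $\Pr[\mathsf{Miss}]\ge\theta=1/\mathrm{poly}(n)$. Then with probability at least $\theta/2$ over $\tau$, the total weight outside $\Lambda$ is at least $\theta/2$. By the choice of $\Lambda$, for such a $\tau$ the weight outside *every* set of at most $T-1$ strings is at least $\theta/2$.

Consider the following attacker against $H_j$, which has $x$ and the triple hardwired.

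1. It places its challenge key in the verifier's first message, and runs the protocol with $P^*$ up to $\tau$.
2. It runs $\lceil4T/\theta\rceil$ independent continuations from $\tau$, and records $u^{j-1}$ whenever the block is revealed.
3. It searches the recorded values for a $T$-collision.

Fix a $\tau$ as above. Until $T$ distinct preimages of $\hat u^j$ have been recorded, each continuation records a new one with probability at least $\theta/2$. So the expected number of continuations needed is at most $2T/\theta$, and by Markov's inequality the attacker succeeds with probability at least $\frac12$.

Its overall success probability is thus at least $\theta/4$. By Lemma 6.2, this contradicts the security of $H$. ∎

**Claim 6.4.** *If the verifier accepts and no bad event occurs, then every opened symbol equals its designated value.*

**Proof.** We use induction from the leaves, where the claim holds by definition. Let $u$ be a revealed block of an internal node.

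By the induction hypothesis for the first child and the verifier's check, $u^d=\hat u^d$. Suppose that $u^j=\hat u^j$. Since $\mathsf{Miss}$ does not occur, $u^{j-1}\in\Lambda$. By the verifier's check and the induction hypothesis, $g_j(u^{j-1})$ is the designated symbol of the corresponding child. Since $\mathsf{Clash}$ does not occur, $u^{j-1}=\hat u^{j-1}$.

Continuing down to $j=1$ gives $u=\hat u^0$. ∎

The designated string of the root is fixed before the PCP coins are sent. So the $n$ runs all accept it with probability at most $2^{-n}$. By Claims 6.3 and 6.4, $P^*$ convinces the verifier with only negligible probability. This proves Theorem 6.1. ∎
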